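\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\T}{{\mathsf T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\begin{document}

\begin{center}
{\large\bf The TAP free energy of the Hopfield model:\\
a proof for all weak fields, down to the spin-glass transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nakanishi and Takayama obtained the TAP free energy of the Hopfield model by
resumming a formal expansion. We prove their formula for $\pm1$ patterns, at
every load $\alpha>0$ and every temperature above
$T_{\rm SG}=1+\sqrt\alpha$. The estimates hold for one sample and all weak
fields at once. The fields may depend on the patterns and may have a small
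fixed strength per spin. The Euclidean distance between the exact
magnetization vector and the TAP solution stays bounded as $N\to\infty$, and
so does the norm of the covariance matrix. The TAP free energy equals the
Gibbs potential up to $O(\sqrt N)$ on a macroscopic neighbourhood of zero
magnetization. We also find the spectrum of the susceptibility matrix, which
shows that the covariance bound must diverge at $T_{\rm SG}$.
\end{abstract}

\section{Introduction}

The Hopfield model [1] stores $p=\alpha N$ random patterns in the couplings of
$N$ two-state neurons. Amit, Gutfreund and Sompolinsky [2] computed its phase
diagram with replicas and found a paramagnetic phase above
$T_{\rm SG}=1+\sqrt\alpha$. That calculation describes averages over the
patterns. The method of Thouless, Anderson and Palmer (TAP) [3] describes a
given sample, through a free energy that depends on all $N$ local
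magnetizations.

Nakanishi and Takayama [4] found this free energy for the Hopfield model. They
used Plefka's expansion [5], kept the closed loops of couplings at each order,
and summed them. The discarded terms were not controlled, and the
magnetizations were treated as if they were independent of the patterns. The
result has since been confirmed by cavity, message-passing and diagrammatic
calculations [6--8].

Several rigorous results are available. In zero field the free energy and its
fluctuations are known for all $T>T_{\rm SG}$ [9--11], and the limiting free
energy per spin is now known at every temperature [12]. Less is known about
the magnetizations and correlations of a sample. Talagrand's cavity analysis
[9] treats a field along one pattern in a region of small load. Fan, Li and
Sen [13] proved the TAP equations for orthogonally invariant couplings, which
include Gaussian patterns. They need a sufficiently high temperature and a
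field independent of the couplings, and their Euclidean error is
$o(\sqrt N)$. Bounds on the covariance matrix follow from the functional
inequalities of [14]. For the Hopfield model these require
$T>(1+\sqrt\alpha)^2$ if $\alpha\le1$ and $T>4\sqrt\alpha$ if $\alpha\ge1$.
The gap between this range and $T>T_{\rm SG}$ is discussed in [15].

The theory is further advanced for the Sherrington--Kirkpatrick (SK) model
with Gaussian couplings. There the covariance is bounded, and given by the TAP
resolvent, at all temperatures above the transition [16,17]. The work closest
to ours is [18], which deduces a covariance bound from a stability property of
the TAP equations on the way to a spectral gap (see the account in [17]). Our
general plan should be credited to that work: one starts a TAP recursion of
Bolthausen's type [19] at an equilibrium sample, controls its increments by
integration by parts and a one-site Stein equation, and ends at a stable TAP
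solution. We use no result of [18].

Our purpose is to prove the formula of [4] in the whole paramagnetic phase,
uniformly over weak fields and with a magnetization error that does not grow
with $N$. Two features of the proof are specific to this problem. The
recursion has a spin layer and a pattern layer, and it reproduces the entire
loop series for $\pm1$ patterns. An energy inequality, equation (25), then
drives the recursion towards the paramagnetic solution whenever
$T>T_{\rm SG}$, so that no study of other TAP solutions is needed.

Section 2 states and proves the results on the TAP equations and the free
energy. Section 3 treats the susceptibility and the approach to $T_{\rm SG}$.
Section 4 discusses the scope of the results. Two matrix estimates are proved
in the appendices.

\section{Proof of the TAP Free Energy}

\subsection{Model and results}

Let $\xi$ be a $p\times N$ matrix of independent uniform signs. Put
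$\alpha=p/N$ and $J=\xi^\T\xi/N-\alpha I$. We assume that $\alpha$ has a
positive limit and that $T>1+\sqrt\alpha$ in this limit. In particular
$\beta=1/T<1$. With the field measured in units of $T$, the partition function
and the Gibbs potential are
\[
Z(h)=\sum_{S\in\{\pm1\}^N}e^{\beta S\cdot JS/2+h\cdot S},\qquad
\Gamma(m)=\sup_h\{h\cdot m-\ln Z(h)\}. \tag{1}
\]
Thermal averages are written $\langle\cdot\rangle_h$. With $q=|m|^2/N$, the
prediction of [4] for $\Gamma$ is
\[
\Phi(m)=-\frac\beta2m\cdot Jm+\sum_{i,\pm}\frac{1\pm m_i}2\ln\frac{1\pm m_i}2
+\frac{\alpha N}2\big\{\beta(1-q)+\ln[1-\beta(1-q)]\big\}. \tag{2}
\]
We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\HS$ for the Euclidean,
operator and Hilbert--Schmidt norms. Functions act on vectors entry by entry,
and $\circ$ is the entrywise product. Set
\[
X=\sqrt{\frac\beta N}\,\xi,\quad
\omega(q)=\frac{\alpha\beta}{1-\beta(1-q)},\quad
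\theta=\frac{\alpha\beta^2}{(1-\beta)^2},\quad
\gamma=\frac{(T-1-\sqrt\alpha)^2}{T(T-1)}. \tag{3}
\]
Then $\theta<1$ and $-\theta\le\omega'(q)<0$. The TAP equations are
\[
h=\nabla\Phi(m)=\artanh m-\big(X^\T X-\omega(q)\big)m. \tag{4}
\]
Let ${\cal B}=\{m\in(-1,1)^N:q\le\gamma/12\}$.

\medskip\noindent{\bf Theorem 1.} {\it There are $\delta,C>0$, depending only
on $T$ and the limiting load, such that the following holds with probability
tending to one. For every $h\in\mathbb R^N$ with $|h|\le\delta\sqrt N$,
equation (4) has exactly one solution $m(h)$ in $\cal B$, and
\[
\big\langle[v\cdot(S-m(h))]^2\big\rangle_h\le C|v|^2
\qquad\hbox{for all }v\in\mathbb R^N. \tag{5}
\]
In particular $|\langle S\rangle_h-m(h)|^2\le C$, and the covariance matrix of
$S$ has norm at most $C$.}

\medskip\noindent{\bf Theorem 2.} {\it With probability tending to one, the
function
${\cal E}(h)=\ln Z(h)+\min_{m\in\cal B}\{\Phi(m)-h\cdot m\}$ satisfies
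\[
|{\cal E}(h)-{\cal E}(0)|\le C|h|,\qquad|{\cal E}(h)|\le C\sqrt N
\qquad\hbox{for all }|h|\le\delta\sqrt N. \tag{6}
\]
For each $a<1$ there are $\delta_a,C_a>0$ such that, on the same event,
\[
|\Gamma(m)-\Phi(m)|\le C_a\sqrt N\qquad\hbox{for all $m$ with }
|m|\le\delta_a\sqrt N,\ \max_i|m_i|\le a. \tag{7}
\]}

We use two known facts about the model. The first is that
$\ln Z(0)+\Phi(0)$ converges in law to a Gaussian variable for every
$T>1+\sqrt\alpha$ ([11], Corollary 1.4; see also [9,10]).

The second is the Marchenko--Pastur law, with convergence of the largest
eigenvalue [20]. It gives
$\|X\|^2\to\beta(1+\sqrt\alpha)^2=1+\omega(0)-\gamma$ in probability. For
$\lambda>1+2\sqrt\alpha$, it says that $N^{-1}\tr(\lambda-J)^{-1}$ tends to
the root $s\in(0,1/(1+\sqrt\alpha))$ of $\lambda=1/s+\alpha s/(1-s)$. Taking
$s=\beta$ gives
\[
\frac1N\tr\chi\to1,\qquad\hbox{where}\quad
\chi=\big(1+\omega(0)-X^\T X\big)^{-1}
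=T\Big(T+\frac\alpha{T-1}-J\Big)^{-1}. \tag{8}
\]

We work on the event $\|X\|^2\le1+\omega(0)-3\gamma/4$. On $\cal B$,
\[
\nabla^2\Phi\ge1+\omega(0)-3\theta q-\|X\|^2\ge\gamma/2. \tag{9}
\]
Hence $\Phi(m)-h\cdot m$ has a unique minimizer $m(h)$ on the closure of
$\cal B$. It lies in the open cube, because the entropy has infinite slope at
the faces. Since $\nabla\Phi(0)=0$, (9) gives $|m(h)|\le2|h|/\gamma$. For small
$\delta$ the minimizer is therefore interior, and it is the only solution of
(4) in $\cal B$. It remains to prove (5)--(7).

\subsection{Two rules for products of matrices}

Put $\lambda_0=(1+\omega(0)-\gamma/2)^{-1}$, so that $\lambda_0\|X\|^2$ stays
away from $1$. A {\it word} is a product of factors $X$, $X^\T$, bounded real
diagonal matrices, and resolvents
\[
Q=(I-X\Lambda X^\T)^{-1},\qquad\Lambda\hbox{ diagonal},\quad
0\le\Lambda\le\lambda_0,
\]
or a sum of boundedly many such products. A word without resolvents is a {\it
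polynomial}. Its degree counts the factors $X$ and $X^\T$.

Hold the diagonal matrices fixed and regard $X$ and $X^\T$ as independent
variables. The differential of a word $P$ is then a sum of terms
$P_1(dX)P_2$ and $P_1(dX^\T)P_2$. We write $\sum_{P=P_1XP_2}$ and
$\sum_{P=P_1X^\T P_2}$ for the sums over the two kinds of terms. Our summands
are bilinear in $(P_1,P_2)$, so they do not depend on how $P$ is written.

For a square matrix $P$ of either size, $\diag P$ is the vector of its diagonal
entries and $\tau(P)=(\beta/N)\tr P$. Thus $\tau(I_p)=\alpha\beta$. For a
vector $f$, $\diag f$ is the corresponding diagonal matrix. Two vectors are
related by $\approx$ if their Euclidean distance is bounded independently of
$N$.

\medskip\noindent{\bf Lemma 1.} {\it Fix bounds on the length of the words and
on their diagonal entries. With probability tending to one, uniformly over all
such $N\times p$ words $P$ and all choices of their diagonal factors,
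\[
\diag(PX)\approx\sum_{P=P_1X^\T P_2}\tau(P_2)\diag P_1. \tag{10}
\]
The same holds for $p\times N$ words with $X$ and $X^\T$ exchanged.}

\medskip
This is proved in Appendix A. Because of the uniformity, the diagonal factors
may depend on the patterns and on the field.

Let $X_0,X_1,\ldots$ alternate between $X^\T$ and $X$, starting with either
one, and let $C_1,C_2,\ldots$ be bounded diagonal matrices. Starting from
$\hat W_0=I$, $\hat W_{-1}=0$ and $C_0=I$, define
\[
W_{n+1}=X_n\hat W_n-\tau(C_n)\hat W_{n-1},\qquad
\hat W_{n+1}=C_{n+1}W_{n+1}. \tag{11}
\]
The next lemma is derived from Lemma 1 in Appendix B.

\medskip\noindent{\bf Lemma 2.} {\it For bounded $n\ge0$ and every word $P$ of
the same shape as $W_{n+1}$,
\[
\diag(PW_{n+1}^\T)\approx\sum_{P=P_1X_nP_2}\tau(P_2\hat W_n^\T)\diag P_1.
\tag{12}
\]
In particular,
\[
\diag(PW_{n+1}^\T)\approx0\qquad
\hbox{if $P$ is a polynomial of degree at most }n. \tag{13}
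\]}

\subsection{A recursion started from equilibrium}

Fix a sample for which these estimates hold, and a field with
$|h|\le\delta\sqrt N$. No constant below depends on $h$ or $N$. Draw $S$ from
the Gibbs measure, and let $z\in\mathbb R^p$ be $XS$ plus an independent
standard Gaussian vector. We write $\langle\cdot\rangle$ for the joint
average. Given $z$, the spins are independent with means $\tanh(h+X^\T z)$.
The density of $z$ is proportional to
\[
e^{-|z|^2/2}\prod_i\cosh(h+X^\T z)_i. \tag{14}
\]
Fix an integer $K\ge3$. Starting from $z_0=z$, $m_0=0$ and $\omega_0=0$,
define vectors $u_k,m_k,z_k$ for $1\le k\le K+1$ by
\[
u_k=h+X^\T z_{k-1}-\omega_{k-1}m_{k-1},\quad m_k=\tanh u_k,\quad
z_k=c_k(Xm_k-b_kz_{k-1}), \tag{15}
\]
where
\[
q_k=|m_k|^2/N,\quad b_k=\beta(1-q_k),\quad c_k=(1-b_k)^{-1},\quad
\omega_k=\alpha\beta c_k=\omega(q_k).
\]
Introduce the differences
\[
g_k=z_{k-1}-Xm_k,\quad r_k=m_k-m_{k+1},\quad
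\Delta_k=\omega_k-\omega_{k-1},\quad y_k=u_k-u_{k+1}-\Delta_km_k.
\]
Since $z_{k-1}-z_k=c_kg_k$, they satisfy
\[
y_k=c_kX^\T g_k-\omega_{k-1}r_{k-1},\qquad g_{k+1}=Xr_k-b_kc_kg_k. \tag{16}
\]

To relate $r_k$ to $y_k$ we use the function
\[
f(u,u',\Delta)=\frac1{\cosh u\cosh u'}\int_0^1\cosh\big(t(u-u')\big)
e^{\Delta(1-t^2)/2}\,dt. \tag{17}
\]
For bounded $\Delta$, it and each of its derivatives are bounded, because
$\cosh(t(u-u'))\le2\cosh u\cosh u'$. At $\Delta=0$ it is a secant slope of
$\tanh$, so $0<f\le e^{|\Delta|/2}$. Let subscripts $1$ and $2$ denote
derivatives in $u$ and $u'$, and put $y=u-u'-\Delta\tanh u$. An integration by
parts in $t$ gives the first identity below, and its derivative in $u'$ is the
second:
\[
\tanh u-\tanh u'=yf-\Delta f_1,\qquad
f-(1-\tanh^2u')=yf_2-\Delta f_{12}. \tag{18}
\]

Let $\Omega=\{|z|\le L\sqrt N\}$, with $L$ a constant so large that $\Omega^c$
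has exponentially small probability. We call a scalar or vector $e(z)$ of order
$O(s)$ if $\langle|e|^2\one_\Omega\rangle\le Cs^2$. Here $C$ may depend on $K$.

Write $\nabla$ for the Jacobian in $z$. Induction in (15) shows that $u_k-h$,
$m_k$ and $z_k$ have length at most $C(\sqrt N+|z|)$. It also shows that their
Jacobians, and $\sqrt N\nabla q_k$, have norm at most $C(1+|z|/\sqrt N)^C$.

Take $X_0=X^\T$, $C_{2k-1}=\diag(1-m_k^2)$ and $C_{2k}=c_kI_p$ in (11), and put
$U_k=W_{2k-1}$ and $M_k=\hat W_{2k-1}$. Then $U_k$, $M_k$ and $\hat W_{2k}$ are
the Jacobians of $u_k$, $m_k$ and $z_k$ with the scalar coefficients held
fixed. Differentiating a coefficient adds a matrix of rank one whose norm is
bounded on $\Omega$. Hence $\|\nabla u_k-U_k\|_\HS$ and
$\|\nabla m_k-M_k\|_\HS$ are bounded on $\Omega$.

The logarithmic gradient of (14) is $-g_1$. For a matrix $M(z)$ with $p$
columns, define the vector
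\[
(\partial^*M)_i=(Mg_1)_i-\sum_\mu\partial_\mu M_{i\mu}.
\]
The operation $\partial^*$ commutes with left multiplication by a constant
matrix. For a vector function $w$,
\[
\partial^*\big((\diag w)M\big)=w\circ\partial^*M-\diag(M\nabla w^\T),\qquad
w\cdot\partial^*M=\partial^*(w^\T M)+\tr(M\nabla w^\T). \tag{19}
\]
We have $\nabla g_1=I-XC_1X^\T\le I$. For a vector field
$\psi(z)\in\mathbb R^p$, integration by parts therefore gives
\[
\langle(\partial^*\psi^\T)^2\rangle
=\langle\psi\cdot(\nabla g_1)\psi+\tr(\nabla\psi\nabla\psi)\rangle
\le\langle|\psi|^2+\|\nabla\psi\|_\HS^2\rangle.
\]

We apply this to $\psi=M^\T w$. Here $M$ is a word whose diagonal entries at
each site are smooth functions of the $u_k$ at that site and of the $q_k$,
bounded together with their derivatives. A derivative falling on a factor
$\diag\phi$ produces $P_1\diag(P_2w)\nabla\phi$, whose Hilbert--Schmidt norm is
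at most $\|P_1\|\,|P_2w|\,\|\nabla\phi\|$. All moments of $|z|/\sqrt N$ are
bounded. It follows that
\[
\langle(v\cdot\partial^*M)^2\rangle\le C|v|^2\quad\hbox{for constant }v,
\qquad\quad w\cdot\partial^*M=\tr(M\nabla w^\T)+O(\sqrt N). \tag{20}
\]
The second estimate holds whenever $|w|\le C(\sqrt N+|z|)$ and
$\|\nabla w\|\le C(1+|z|/\sqrt N)^C$.

Let $F_k=\diag f(u_k,u_{k+1},\Delta_k)$. Starting from $G_1=I_p$ and $R_0=0$,
define
\[
Y_k=c_kX^\T G_k-\omega_{k-1}R_{k-1},\qquad R_k=F_kY_k,\qquad
G_{k+1}=XR_k-b_kc_kG_k. \tag{21}
\]
These are polynomials. The degree of $G_k$ is $2k-2$, and that of $Y_k$ and
$R_k$ is $2k-1$.

\medskip\noindent{\bf Lemma 3.} {\it For $k\le K$,
\[
g_k=\partial^*G_k+O(1),\quad y_k=\partial^*Y_k+O(1),\quad
r_k=\partial^*R_k+O(1), \tag{22}
\]
\[
\diag(Y_kU_k^\T)=\Delta_k\one+O(1). \tag{23}
\]}

\noindent{\it Proof.} We use induction on $k$, starting from
$g_1=\partial^*I_p$. By (19), moving a scalar coefficient through $\partial^*$
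costs $O(N^{-1/2})$. The claims for $g_k$ and $y_k$ thus follow from (16), (21)
and the previous step.

For $k=1$, (23) is exact, since $\diag(X^\T X)=\alpha\beta\one$. For $k\ge2$ we
apply (12) twice, first to $Y_k$ and then to $G_k$. Each time, (13) removes
every term except the one that differentiates the leftmost factor of the
leading product. This gives
\[
\diag(Y_kU_k^\T)\approx c_k\tau(G_k\hat W_{2k-2}^\T)\one
\approx\alpha\beta c_kc_{k-1}\tau(R_{k-1}M_{k-1}^\T)\one.
\]
On the other hand, the claim for $r_{k-1}$, together with (20) and (13), gives
\[
b_k-b_{k-1}=\frac\beta N\,r_{k-1}\cdot(m_{k-1}+m_k)
=\tau(R_{k-1}M_{k-1}^\T)+O(N^{-1/2}).
\]
As $\Delta_k=\alpha\beta c_kc_{k-1}(b_k-b_{k-1})$, we obtain (23).

Finally, evaluate $f$ at $(u_k,u_{k+1},\Delta_k)$. By (19),
\[
\partial^*R_k=f\circ\partial^*Y_k-f_1\circ\diag(Y_kU_k^\T)
-f_2\circ\diag(Y_kU_{k+1}^\T)+O(1).
\]
The term with $f_2$ is $O(1)$ by (13). The right side is therefore
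$f\circ y_k-\Delta_kf_1+O(1)$, which equals $r_k+O(1)$ by (18). \hfill$\Box$

\subsection{The energy inequality}

We now show that $m_K$ is small. By the definitions,
\[
(u_k-h)\cdot m_k-(u_{k+1}-h)\cdot m_{k+1}
=y_k\cdot m_k+N\Delta_kq_k+(u_{k+1}-h)\cdot r_k.
\]
Lemma 3 and (20) give $y_k\cdot m_k=N\Delta_k(1-q_k)+O(\sqrt N)$. Together with
(13), they show that the last term is $O(\sqrt N)$. So the right side is
$N\Delta_k+O(\sqrt N)$. Also, by (20),
$(u_1-h)\cdot m_1=|z|^2-z\cdot g_1=|z|^2-p+O(\sqrt N)$. Summing over the steps,
we get
\[
\frac{(u_k-h)\cdot m_k}N=\frac{|z|^2}N-\alpha-\omega_{k-1}+O(N^{-1/2}). \tag{24}
\]
Now use $u\tanh u\ge\tanh^2u$ and $\omega(0)-\omega(q)\le\theta q$. For
$2\le k\le K$,
\[
q_k\le\theta q_{k-1}+\Big[\frac{|z|^2}N-\alpha-\omega(0)\Big]+\delta
+O(N^{-1/2}). \tag{25}
\]

The bracket is controlled by the zero-field free energy. The first known fact,
applied at $\beta$ and at $s\beta$, gives
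\[
\frac1N\ln\big\langle e^{(s-1)|XS|^2/2}\big\rangle_0\to
-\frac\alpha2\ln\frac{1-s\beta}{1-\beta}
\]
in probability, for fixed $s>1$ close to $1$. The derivative of the limit at
$s=1$ is $\omega(0)/2$. Hence, for each $\varepsilon>0$, there is $c>0$ such
that the event $|XS|^2>N(\omega(0)+\varepsilon)$ has zero-field Gibbs
probability at most $e^{-cN}$, with probability tending to one over the
patterns.

A field with $|h|\le\delta\sqrt N$ changes Gibbs probabilities by a factor of
at most $e^{2\delta N}$. We take $\delta\le\min(\varepsilon,c/4)$. Chebyshev's
inequality for the Gaussian part of $z$ then shows that the bracket in (25)
exceeds $2\varepsilon$ with probability at most $C/N$. It also shows that the
remainders in (25) exceed $\varepsilon$ with probability at most $C/N$. Outside
these events, $q_k\le\theta q_{k-1}+4\varepsilon$.

Let $\eta>0$ be a small constant depending only on $\alpha$ and $T$, to be
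fixed in the next subsection. We choose $K$ and $\varepsilon$ so that
$\theta^{K-2}+4\varepsilon/(1-\theta)\le\eta^2$. We then choose $\delta$ as
above, and also so that $2\delta/\gamma\le\eta$. Writing $m_*=m(h)$ and
$q_*=|m_*|^2/N$, we obtain an event $\Omega'\subset\Omega$ with
\[
\langle\one_{\Omega'}\rangle\ge1-C/N,\qquad
q_{K-1},\,q_K,\,q_*\le\eta^2\quad\hbox{on }\Omega'. \tag{26}
\]

\subsection{The last step and the proof of Theorem 1}

In this subsection $O(\cdot)$ refers to $\Omega'$ instead of $\Omega$.
Constants denoted $C_0$ depend only on $\alpha$ and $T$, and not on $\eta$ or
$K$.

Put $u_*=\artanh m_*$, $b_*=\beta(1-q_*)$, $\omega_*=\omega(q_*)$ and
$A=X^\T X-\omega_*$, so that $u_*=h+Am_*$. Define
\[
x=m_K-m_*,\qquad\Delta=\omega_*-\omega_{K-1},\qquad y=u_K-u_*-\Delta m_K,
\]
and evaluate $f$ at $(u_K,u_*,\Delta)$. On $\Omega'$ we have
$|\Delta|\le\eta^2$. To control $f$ elsewhere, replace its third argument by a
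smooth truncation which equals $\Delta$ when $|\Delta|\le\eta^2$ and is bounded
by $2\eta^2$. On $\Omega'$, (15) and (18) give
\[
y=X^\T g_K-\omega_{K-1}r_{K-1}+Ax,\qquad x=f\circ y-\Delta f_1. \tag{27}
\]
Let $F=\diag f$, $H=(I+\omega_*F)^{-1}$ and $\Lambda=FH$. Since
$0<f\le e^{\eta^2}$ and $|\omega_*-\omega(0)|\le\eta^2$, we have
$0\le\Lambda\le\lambda_0$ for small $\eta$. Therefore
\[
V=(I-AF)^{-1}=H(I+X^\T QX\Lambda)
\]
is a word, and $\|V\|\le C_0$. Define
\[
Y_*=X^\T G_K-\omega_{K-1}R_{K-1},\qquad Y=VY_*,\qquad R=FY.
\]
Then $Y=Y_*+AR$. We shall bound the three quantities
\[
e=x-\partial^*R,\qquad d=\diag(YU_K^\T)-\Delta\one,\qquad\kappa=\rho-\omega_*,
\]
where $\rho=\tau(I_p+XFVX^\T)$.

\medskip\noindent{\it Bound on $e$.} By (27) and Lemma 3,
\[
y=\partial^*Y+Ae+O(1). \tag{28}
\]
By (19), $\partial^*R=f\circ\partial^*Y-f_1\circ\diag(YU_K^\T)+O(1)$.
Subtracting this from the second equation of (27) gives
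$e=FAe+f_1\circ d+O(1)$. Since $(I-FA)^{-1}=V^\T$,
\[
|e|\le C_0|d|+O(1). \tag{29}
\]

\noindent{\it Bound on $\kappa$.} With $F$ held fixed,
$dV=V\big((dX^\T)X+X^\T dX\big)FV$. Lemma 1 with $P=VX^\T$ thus gives
$\diag(VX^\T X)\approx\rho\diag V$. Using $V=I+VAF$ and the definition of
$\rho$, we find
\[
\diag V\approx\one+\kappa f\circ\diag V,\qquad
\rho=\alpha\beta+\rho\,\tau(FV)+O(N^{-1/2}). \tag{30}
\]
Subtract $\omega_*=\alpha\beta+\omega_*b_*$ from the second relation, and
insert the first. The result is
\[
\big[1-b_*-\rho\,\tau(F^2V)\big]\kappa=\rho\,\big(\tau(F)-b_*\big)+O(N^{-1/2}).
\tag{31}
\]

The bracket stays away from zero. Indeed, $f$ is bounded and Lipschitz with
$f(0,0,0)=1$, so $|f-1|\le C_0(|\tanh u|+|\tanh u'|+|\Delta|)$. By (26),
$\|F-I\|_\HS\le C_0\eta\sqrt N$. The resolvent identity then gives
$\|V-\chi\|_\HS\le C_0\eta\sqrt N$. By (8), $\tau(\chi)\to\beta$ and
$\tau(I_p+X\chi X^\T)-\omega(0)\to0$. The bracket therefore lies within
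$C_0\eta+o(1)$ of
\[
1-\beta-\beta\omega(0)=(1-\beta)(1-\theta)>0.
\]
For the right side of (31), the second identity in (18), together with (28) and
(20), gives
\[
\tau(F)-b_*=\frac\beta N\,(f_2\cdot y-\Delta\,\one\cdot f_{12})
=\frac\beta N\,(f_{12}\cdot d+f_2\cdot Ae)+O(N^{-1/2}).
\]
Consequently, for small $\eta$ and large $N$,
\[
\sqrt N|\kappa|\le C_0(|d|+|e|)+O(1). \tag{32}
\]

\noindent{\it Bound on $d$.} With the diagonal factors held fixed,
$dY=V\big((dX^\T)XR+X^\T(dX)R+dY_*\big)$. Its terms in $dX^\T$ have
$(P_1,P_2)=(V,XR)$ or $(V,G_K)$, or else $P_2$ is a polynomial of degree at
most $2K-4$. By Lemma 2,
\[
\diag(YU_K^\T)\approx\tau\big((G_K+XR)\hat W_{2K-2}^\T\big)\diag V.
\]
Next consider the terms in $dX$ of the differential of $G_K+XR$. Four of them
have $P_1\in\{I_p,\,XFVX^\T\}$ and $P_2\in\{R_{K-1},\,R\}$, one for each pair.
In all the others $P_2$ is a polynomial of degree at most $2K-5$. A second use
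of Lemma 2 gives
\[
\diag(YU_K^\T)\approx a_*\diag V,\qquad
a_*=c_{K-1}\,\rho\,\tau\big((R_{K-1}+R)M_{K-1}^\T\big). \tag{33}
\]
To evaluate $a_*$, write
\[
m_{K-1}-m_*=r_{K-1}+x=\partial^*(R_{K-1}+R)+e+O(1).
\]
Take the scalar product with $\beta(m_{K-1}+m_*)/N$ and use (20):
\[
b_*-b_{K-1}=\tau\big((R_{K-1}+R)M_{K-1}^\T\big)
+\frac\beta N\,e\cdot(m_{K-1}+m_*)+O(N^{-1/2}).
\]
Since $\Delta=c_{K-1}\omega_*(b_*-b_{K-1})$, this shows that
\[
a_*-\Delta=c_{K-1}\Big[\kappa(b_*-b_{K-1})
-\frac{\rho\beta}N\,e\cdot(m_{K-1}+m_*)\Big]+O(N^{-1/2}).
\]
By (30) and (33),
$d\approx(a_*-\Delta)\diag V+\Delta\kappa f\circ\diag V$. The bounds (26) now
give
\[
|d|\le C_0\eta\big(\sqrt N|\kappa|+|e|\big)+O(1). \tag{34}
\]

Together, (29), (32) and (34) imply $|d|\le C_0\eta|d|+O(1)$. We fix $\eta$ so
that $C_0\eta\le1/2$ and the earlier smallness requirements hold. Then $d=O(1)$
and $e=O(1)$. Hence
\[
m_1-m_*=\sum_{k<K}r_k+x=\partial^*\Big(\sum_{k<K}R_k+R\Big)+O(1).
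\]
For a unit vector $v$, (20) gives
$\langle[v\cdot(m_1-m_*)]^2\one_{\Omega'}\rangle\le C$. The complement of
$\Omega'$ contributes at most $4N\cdot C/N$. Given $z$, the variable
$v\cdot(S-m_1)$ has mean zero and variance at most $1$. This proves (5).
\hfill$\Box$

\subsection{Proof of Theorem 2}

We have $\nabla{\cal E}(h)=\langle S\rangle_h-m(h)$, which is bounded by
Theorem 1. Also ${\cal E}(0)=\ln Z(0)+\Phi(0)$ is tight, so
$|{\cal E}(0)|\le\sqrt N$ with probability tending to one. This proves (6).

Let $m$ be as in (7), and put $h=\nabla\Phi(m)$. Then $|h|\le C_a|m|$. For
small $\delta_a$, Theorem 1 applies and $m(h)=m$. Using $h$ in the supremum (1)
gives $\Gamma(m)\ge\Phi(m)-{\cal E}(h)$.

For the reverse bound, put $m'=\langle S\rangle_h$ and $h'=\nabla\Gamma(m)$, so
that $\langle S\rangle_{h'}=m$. Since $\Gamma$ is convex and
$\Gamma(m')=h\cdot m'-\ln Z(h)$,
\[
\Gamma(m)\le\Gamma(m')+h'\cdot(m-m')
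\le\Phi(m)-{\cal E}(h)+(|h|+|h'|)\,|m-m'|.
\]
Here $|m-m'|\le C$, so it suffices to show that $|h'|\le C_a\sqrt N$. Let
$\ell=\beta JS$. Flipping one spin gives
\[
\frac{1\pm m_i}{1\mp m_i}
=\big\langle e^{\pm2(h_i'+\ell_i)}\,\big|\,S_i=\mp1\big\rangle_{h'}.
\]
Both values of $S_i$ have probability at least $(1-a)/2$. By Jensen's
inequality, $|h_i'-\artanh m_i|\le2\langle|\ell_i|\rangle_{h'}/(1-a)$. Since
$|\ell|^2\le CN$, the required bound follows. \hfill$\Box$

\section{Susceptibility and the Spin-Glass Transition}

Let $\Sigma=\langle SS^\T\rangle_0$. The physical susceptibility matrix is
$\beta\Sigma$, and [4] predicts that it is given by $\beta\chi$, with $\chi$ as
in (8).

\medskip\noindent{\bf Theorem 3.} {\it With probability tending to one,
\[
\langle e^{v\cdot S}\rangle_0\le e^{C|v|^2}\quad\hbox{for all }v\in\mathbb R^N,
\qquad\quad\|\Sigma-\chi\|_\HS\le CN^{1/6}. \tag{35}
\]}

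\noindent{\it Proof.} For $|v|\le\delta\sqrt N$, the first bound follows by
integrating $\nabla^2\ln Z\le C$ from $h=0$, where $\nabla\ln Z$ vanishes. For
larger $v$, use $v\cdot S\le|v|^2/\delta$.

Next we claim that, for every field $h$, the vector
$e(h)=\langle S\rangle_h-\chi h$ satisfies
\[
|e(h)|\le C\big(1+\|\chi h\|_6^3\big), \tag{36}
\]
where $\|\cdot\|_6$ is the $\ell^6$ norm. H\"older's inequality gives
$|\chi h|^3/N\le\|\chi h\|_6^3$. This makes (36) immediate when $|h|/\sqrt N$
exceeds a small fixed constant. Otherwise $\tilde m=\tanh(\chi h)$ lies in
$\cal B$, and with $\tilde q=|\tilde m|^2/N$ we have
\[
\nabla\Phi(\tilde m)-h=\big(X^\T X-\omega(0)\big)(\chi h-\tilde m)
+\big(\omega(\tilde q)-\omega(0)\big)\tilde m.
\]
Both this vector and $\chi h-\tilde m$ have length at most $C\|\chi h\|_6^3$.
By (9), the same is true of $m(h)-\tilde m$. Theorem 1 now gives (36).

We test (36) on the random field of stochastic localization [21]. Draw $S$ at
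zero field and put $h=tS+\sqrt t\,B$, where $B$ is an independent standard
Gaussian vector and $t=N^{-1/3}$. Write $\bf E$ for the average over $S$ and
$B$. Given $h$, the law of $S$ is the Gibbs measure in the field $h$. Therefore
${\bf E}[\langle S\rangle_hh^\T]=t\Sigma$, while
${\bf E}[hh^\T]=tI+t^2\Sigma$. It follows that
\[
\Sigma-\chi=t\chi\Sigma+t^{-1}{\bf E}[e(h)h^\T].
\]
By the first bound in (35), each entry of $\chi h$ has sixth moment at most
$Ct^3$. Hence ${\bf E}|e(h)|^2\le C(1+Nt^3)\le C$, and
\[
\|{\bf E}[e(h)h^\T]\|_\HS^2\le{\bf E}|e(h)|^2\,\|{\bf E}[hh^\T]\|\le Ct.
\]
Thus $\|\Sigma-\chi\|_\HS\le C(t\sqrt N+t^{-1/2})\le CN^{1/6}$. \hfill$\Box$

\medskip
Since $N^{1/6}=o(\sqrt N)$, the matrices $\Sigma$ and $\chi$ have the same
limiting eigenvalue distribution. Its upper edge is $1/\gamma$. Its second
moment is found by differentiating the relation between $\lambda$ and $s$ above
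(8). In probability,
\[
\frac1N\tr\Sigma^2\to\frac{(T-1)^2}{(T-1)^2-\alpha},\qquad
\|\Sigma\|\ge\frac{T(T-1)}{(T-T_{\rm SG})^2}-o(1). \tag{37}
\]
The first limit is the spin-glass susceptibility of [4], up to the factor
$\beta^2$. The second shows that the constant in (5) must diverge at least as
fast as $(T-T_{\rm SG})^{-2}$.

\section{Discussion}

The formula of [4] was derived to leading order in $N$, without control of the
remainder. Theorems 1 and 2 show that it is correct even when the field is
chosen after the patterns are known, for example along a stored pattern or
along the top eigenvector of $J$. The root-mean-square error in a local
magnetization is at most of order $N^{-1/2}$. For weak fields, the covariance
bound holds down to $1+\sqrt\alpha$, in place of the thresholds
$(1+\sqrt\alpha)^2$ and $4\sqrt\alpha$ of [14,15]. Those works give more at
higher temperatures, namely a spectral gap in arbitrary fields. We do not prove
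a spectral gap.

The proof also clarifies how $T_{\rm SG}$ enters. Nakanishi and Takayama
observed that it is a double root of the linearized TAP equation. Accordingly,
the gap $\gamma$ in (3) is positive on both sides of $T_{\rm SG}$, and local
stability alone does not distinguish the two phases. The quantity $1-\theta$
does change sign. It governs both the contraction (25) and the solvability of
(31).

The radius $\delta$ obtained here shrinks as $T$ approaches $T_{\rm SG}$. We
make no claim about strong fields, the critical window, or the spin-glass and
retrieval phases. We have not shown that the errors $\sqrt N$ in (7) and
$N^{1/6}$ in (35) are optimal.

\section*{Appendix A. Derivation of equation (10)}

It suffices to treat a single product with a fixed order of factors, whose
diagonal entries lie in $[-1,1]$, or in $[0,\lambda_0]$ for the matrices
$\Lambda$. Let $\vartheta$ be the list of these $O(N)$ entries, and let
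$\cal R$ be the difference of the two sides of (10). The case with $X$ and
$X^\T$ exchanged is identical.

Choose a constant $r>0$ such that $\lambda_0\|X\|^2\le1-2r$ with probability
tending to one. Replace each $Q$ by $(\zeta-X\Lambda X^\T)^{-1}$, where
$|\zeta-1|=r$ and $\zeta$ is not real. This matrix has norm at most
$|{\rm Im}\,\zeta|^{-1}$ for every real $X$. We write $C_\zeta$ for a bound of
the form $C|{\rm Im}\,\zeta|^{-C}$, and $L_\zeta$ for a bound of the form
$C_\zeta(1+\|X\|)^C$. In this appendix $\E$ and $\|\cdot\|_{L^s}$ refer to the
patterns.

We use two standard estimates. First,
$\big\|\,\|X\|\,\big\|_{L^s}\le C(1+\sqrt{s/N})$ ([22], Theorem 4.4.5). Second,
let $X^{\mu i}$ be $X$ with the sign of one entry reversed. For any function
$\varphi$ and any $s\ge2$ ([23], Theorem 2),
\[
\|\varphi-\E\varphi\|_{L^s}\le C\sqrt s\,
\Big\|\Big(\sum_{\mu,i}|\varphi(X^{\mu i})-\varphi(X)|^2\Big)^{1/2}
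\Big\|_{L^s}. \tag{A1}
\]

\noindent{\it Fluctuations.} Let $P'$ be a square word, let $v$ be a unit
vector, and put $\varphi=v\cdot\diag P'$. Each derivative of $\varphi$ in
$X_{\mu i}$ is a sum of boundedly many products of matrix elements with indices
in $\{\mu,i\}$. In each product, one factor is an element of a matrix
$P_2(\diag v)P_1$, whose Hilbert--Schmidt norm is at most $L_\zeta$. The other
factors are at most $L_\zeta$. For the first derivative the element is the one
at $(\mu,i)$ or $(i,\mu)$. Hence
\[
\sum_{\mu,i}|\partial_{\mu i}\varphi|^2\le L_\zeta,\qquad
\sum_{\mu,i}|\partial_{\mu i}^2\varphi|^2\le NL_\zeta,\qquad
|\partial_{\mu i}^3\varphi|\le L_\zeta,
\]
and the last bound holds along the segment from $X$ to $X^{\mu i}$. This
segment has length $2\sqrt{\beta/N}$. By Taylor's formula, the sum in (A1) is
at most
\[
L_\zeta\big(N^{-1}+N\cdot N^{-2}+N^2\cdot N^{-3}\big)=3L_\zeta/N.
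\]
Thus $\|\varphi-\E\varphi\|_{L^{jN}}\le C_\zeta j^C$ for all integers $j\ge1$.

By telescoping and the resolvent identity,
$\varphi_\vartheta-\varphi_{\vartheta'}$ is $\|\vartheta-\vartheta'\|_\infty$
times a sum of boundedly many functions of the same kind. Take nets of mesh
$2^{-j}$ for $\vartheta$ in the supremum norm, and a $1/2$-net for $v$. At
level $j$ there are at most $e^{CjN}$ increments. The maximum of the centred
increments therefore has $L^{jN}$ norm at most $C_\zeta j^C2^{-j}$. Summing
over $j$, and treating real and imaginary parts separately, we obtain
\[
\Big\|\sup_\vartheta|\diag P'-\E\diag P'|\Big\|_{L^N}\le C_\zeta. \tag{A2}
\]

\noindent{\it Means.} Fix $\vartheta$. Since $X_{\mu i}=\pm\sqrt{\beta/N}$,
Taylor's formula gives
\[
\E[P_{i\mu}X_{\mu i}]=\frac\beta N\,\E\,\partial_{\mu i}P_{i\mu}
+O(C_\zeta N^{-3/2}),
\]
where
\[
\partial_{\mu i}P_{i\mu}=\sum_{P=P_1X^\T P_2}(P_1)_{ii}(P_2)_{\mu\mu}
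+\sum_{P=P_1XP_2}(P_1)_{i\mu}(P_2)_{i\mu}.
\]
Sum over $\mu$. The first group of terms gives the right side of (10). By the
Cauchy--Schwarz inequality, the second contributes $O(C_\zeta/N)$. So each
entry of $\E\cal R$ is $O(C_\zeta N^{-1/2})$, and $|\E{\cal R}|\le C_\zeta$.

Now apply (A2) to $PX$, $P_1$ and $P_2$. We have
$|\diag P_1|\le\sqrt NL_\zeta$ and $|\E\tau(P_2)|\le C_\zeta$, and also
\[
|\tau(P_2)-\E\tau(P_2)|\le CN^{-1/2}|\diag P_2-\E\diag P_2|.
\]
H\"older's inequality therefore yields
\[
\Big\|\sup_\vartheta|{\cal R}(\zeta)|\Big\|_{L^{N/2}}\le C_\zeta. \tag{A3}
\]

\noindent{\it Return to $\zeta=1$.} On the event $\lambda_0\|X\|^2\le1-2r$, the
function ${\cal R}(\zeta)$ is analytic on the disc $|\zeta-1|\le r$. Hence
${\cal R}(1)$ is the average over the boundary circle of
$[1-(\zeta-1)^2/r^2]^n\,{\cal R}(\zeta)$, for any integer $n\ge0$. On the
circle this weight has modulus $(2|{\rm Im}\,\zeta|/r)^n$. For large fixed $n$
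it cancels the singularity of $C_\zeta$. By (A3) and Minkowski's inequality,
$\sup_\vartheta|{\cal R}(1)|$ has $L^{N/2}$ norm at most $C$ on the event. By
Markov's inequality, it exceeds $2C$ there with probability at most $2^{-N/2}$.
There are finitely many orders of factors, so Lemma 1 follows.

\section*{Appendix B. Derivation of equations (12) and (13)}

We prove (12) by induction on $n$, for all sequences $(C_j)$ and both starting
sides. The case $n=0$ is Lemma 1. For $n\ge1$,
\[
PW_{n+1}^\T=P\hat W_n^\T X_n^\T-\tau(C_n)P\hat W_{n-1}^\T. \tag{B1}
\]
Apply Lemma 1 to the last factor $X_n^\T$ of the first term. The occurrences of
$X_n$ in $P$ give the right side of (12).

The other terms come from the factors $X_l=X_n^\T$, with $l=n-1,n-3,\ldots$, in
the recursion for $\hat W_n$. Varying $X_l$ changes $\hat W_n$ by
$E_l(dX_l)\hat W_l$ for some square word $E_l$. The corresponding contribution
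is $\tau(E_l)\diag(P\hat W_l^\T)$.

For $l=n-1$ we have $E_l=C_n$, and this contribution cancels the second term of
(B1). For smaller $l$, linearity of (11) gives $E_l=C_nW'C_{l+1}$. Here $W'$ is
the word of positive length $n-l-1$ generated by (11) from
$X_{l+1},C_{l+2},X_{l+2},\ldots$. The induction hypothesis with $P=I$ gives
$\diag W'\approx0$, so $\tau(E_l)=O(N^{-1/2})$. Since
$|\diag(P\hat W_l^\T)|\le C\sqrt N$, these contributions are bounded. This
proves (12).

Equation (13) follows by a second induction. If $n=0$, the sum in (12) is
empty. If $n\ge1$, each $P_2$ has degree at most $n-1$. Then
$\diag(P_2W_n^\T)\approx0$, so $\tau(P_2\hat W_n^\T)=O(N^{-1/2})$ and every
term of (12) is bounded.

\begin{center}{\bf References}\end{center}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Hopfield J J 1982 {\it Proc. Natl. Acad. Sci. USA} {\bf 79} 2554
\item Amit D J, Gutfreund H and Sompolinsky H 1987 {\it Ann. Phys.} {\bf 173} 30
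\item Thouless D J, Anderson P W and Palmer R G 1977 {\it Phil. Mag.} {\bf 35} 593
\item Nakanishi K and Takayama H 1997 arXiv:cond-mat/9705015
\item Plefka T 1982 {\it J. Phys. A: Math. Gen.} {\bf 15} 1971
\item Shamir M and Sompolinsky H 2000 {\it Phys. Rev.} {\bf E61} 1839
\item M\'ezard M 2016 arXiv:1608.01558
\item Maillard A, Foini L, Lage Castellanos A, Krzakala F, M\'ezard M and
Zdeborov\'a L 2019 arXiv:1906.08479
\item Talagrand M 1998 {\it Probab. Theory Relat. Fields} {\bf 110} 177
\item Comets F, Kurkova I and Trashorras J 2004 {\it Stoch. Process. Appl.}
{\bf 113} 1
\item Choo H and Lee J O 2026 arXiv:2610.29055
\item Ali A, Boursier J, Chen H-B, Ho F-H, Issa V and Mourrat J-C 2026
arXiv:2611.03306
\item Fan Z, Li Y and Sen S 2022 arXiv:2202.09325
\item Bauerschmidt R and Bodineau T 2019 {\it J. Funct. Anal.} {\bf 276} 2582;
Eldan R, Koehler F and Zeitouni O 2022 {\it Probab. Theory Relat. Fields}
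{\bf 182} 1035
\item Genovese G, Mikulincer D and Piana A 2026 arXiv:2612.32699
\item El Alaoui A and Gaitonde J 2022 arXiv:2212.02445; Brennecke C,
Schertzer A, Xu C and Yau H-T arXiv:2212.14476
\item Du H, Huang B, Mohanty S and Rajaraman A 2026 arXiv:2610.17717
\item OpenAI 2026 {\it A spectral gap throughout the high-temperature
Sherrington--Kirkpatrick phase}, preprint at github.com/openai/math
\item Bolthausen E 2014 {\it Commun. Math. Phys.} {\bf 325} 333
\item Marchenko V A and Pastur L A 1967 {\it Math. USSR Sb.} {\bf 1} 457;
Yin Y Q, Bai Z D and Krishnaiah P R 1988 {\it Probab. Theory Relat. Fields}
{\bf 78} 509
\item Eldan R 2013 {\it Geom. Funct. Anal.} {\bf 23} 532; El Alaoui A and
Montanari A 2022 {\it IEEE Trans. Inf. Theory} {\bf 68} 7423
\item Vershynin R 2018 {\it High-Dimensional Probability} (Cambridge:
Cambridge Univ. Press)
\item Boucheron S, Bousquet O, Lugosi G and Massart P 2005 {\it Ann. Probab.}
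{\bf 33} 514
\end{enumerate}
\end{document}
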